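\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection}{1em}{}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Mb}{\overline M}
\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\Sm}{\mathsf S}
\newcommand{\e}{\mathbf e}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
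\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}

\title{Mirror symmetry at every cusp for Enriques surfaces,\\ the Enriques threefold and flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genus one mirror symmetry for Enriques and bielliptic surfaces is known at one preferred cusp of each moduli space. We show that it holds at every cusp, the mirror being in general an orbifold with a flat gerbe. We prove the same for the Enriques Calabi--Yau threefold and for flat projective manifolds of any dimension.

In the Enriques case the result extends to all genera. The Gromov--Witten theories of the mirrors at the two cusps are exchanged by a modular transformation, in all curve classes, both for the surface and for the compact threefold. This gives an enumerative meaning to the Borcherds--Harvey--Moore expansion, and a second Klemm--Mari\~no formula.
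\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Main results}
Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV} predicted that the genus one Gromov--Witten potential $F_1^A$ of a Calabi--Yau manifold equals a function $F_1^B$ extracted from the analytic torsion of the mirror family. For hypersurfaces in projective space this is a theorem \cite{FLY,EFM}. Ab\'anades-Joglar and Eriksson \cite{AE} extended the definition of $F_1^B$ to manifolds with $c_1=0$, and proved $F_1^A=-F_1^B$ for surfaces.

Their identity holds at one cusp of each moduli space. At the other cusps they find no relation with curve counting, and they call this the cusp problem. The main example is the level 2 cusp of the moduli of Enriques surfaces, where Harvey and Moore \cite{HM} expanded the genus one amplitude of the Enriques threefold. Klemm and Mari\~no \cite[\S4]{KM} studied this expansion in all genera. They observed that it does not yield integral Gopakumar--Vafa invariants, and concluded that it has no Gromov--Witten interpretation.

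We solve the cusp problem, and not only for surfaces.

\begin{maintheorem}
Let $X$ be a projective manifold of dimension $n\geq2$ which is a surface with $c_1=0$, the Enriques Calabi--Yau threefold, or a flat manifold.
\begin{itemize}
\item To every cusp of the moduli of $X$ corresponds an explicit projective orbifold $X^\vee$ with a flat gerbe $\alpha$, such that in canonical coordinates
\[
F_1^A(X^\vee,\alpha)=(-1)^{n-1}F_1^B(X).
\]
\item For the Enriques surface and threefold, the Gromov--Witten theories of the mirrors at the two cusps are exchanged by $\tau\mapsto-1/\tau$, in all genera and all curve classes.
\item There are flat Calabi--Yau threefolds that have cusps, but none at which $F_1^B$ is the potential of a flat manifold.
\end{itemize}
\end{maintheorem}

In the K3 and Enriques cases a cusp is a zero-dimensional Baily--Borel boundary component. For a flat manifold it is a total degeneration of the covering abelian variety, and for a bielliptic surface it is a cusp of its modular curve; see \S\ref{ss:cusps}. For K3 surfaces both potentials vanish \cite{AE}, and we do not return to them. All identities between genus one potentials hold up to an additive constant. We write $\e(x)=e^{2\pi ix}$.

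\subsection{The two potentials}

\subsubsection{} Let $\mathcal X$ be a projective orbifold. Its homology is that of the topological stack, and a flat gerbe is a homomorphism $\alpha:H_2(\mathcal X,\Z)\to U(1)$. We use twisted stable maps \cite{AGV} with untwisted markings. Collapsing a nearby smooth curve onto the domain of such a map gives a class $\beta\in H_2(\mathcal X,\Z)$, locally constant in families. As in \cite{PRY}, we count the map with weight $\alpha(\beta)$. If $c_1(\mathcal X)=0$ and $\omega$ is a complexified K\"ahler class, we put
\begin{equation}\label{eq:FA}
F_1^A(\omega)=\sum_{\beta\text{ torsion}}\alpha(\beta)\,\langle2\pi i\omega\rangle_{1,\beta}
+\sum_{\beta\text{ not torsion}}\alpha(\beta)\,N_{1,\beta}\,\e(\omega\cdot\beta).
\end{equation}
The first sum comes from constant maps. For a manifold it is $-\frac1{24}\int c_{n-1}\wedge2\pi i\omega$.

\subsubsection{} Consider a polarized family of $n$-folds with $mK=0$ and unipotent monodromy. In \cite[\S2]{AE} distinguished sections $\eta_{BCOV}$ and $\eta_0$ of the BCOV line and of the $m$-canonical line are constructed, and $F_1^B$ is defined by
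\begin{equation}\label{eq:FB}
\log\tau_{BCOV}+\log\|\eta_{BCOV}\|^2_{L^2,BCOV}-\frac{\chi}{12m}\log\|\eta_0\|^2_{L^{2/m}}=4(-1)^n\re F_1^B .
\end{equation}
The left hand side is pluriharmonic by \emph{loc.\ cit.} Our families live over tube domains, and the next observation will spare us the computation of the norms.

\begin{lemma}\label{lem:hom}
Let $h$ be a pluriharmonic function on a tube domain over a cone. If $h$ depends only on the imaginary part $y$, and $h(ry)=h(y)+c\log r$ for $r>0$, then $h$ is constant.
\end{lemma}
\begin{proof}
The real Hessian of $h$ vanishes, so $h$ is affine in $y$. The scaling law kills its linear part.
\end{proof}

\subsection{The case of Enriques}

\subsubsection{}\label{ss:defR} Let $R\to\P^1$ be a general rational elliptic surface, with a section $s$ and a smooth fiber $E$. Put $W=s+\frac12E$. The lattice $\{s,E\}^\perp$ is $E_8(-1)$. Choose a small disc around the image of $E$. Let $\widetilde R\to R$ be the K3 double cover branched along two fibers over the disc, and let
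\[
\Rc=[\widetilde R/\mu_2].
\]
Over the disc, $\Rc$ is topologically the product of an orbifold disc with $E$. Let $x\in H^1(\Rc,\Z/2)$ be the class of the cover, which is trivial over the boundary circle, and fix $a\neq0$ in $H^1(E,\Z/2)$. The class $a\cup x$, extended by zero, defines a flat gerbe $\alpha$ with values $\pm1$.

Let $Y=\widetilde Y/\mu_2$ be an Enriques surface, and let $\mu_2$ act by $-1$ on a second elliptic curve $E'$. The Enriques threefold and its partner are
\[
Q=(\widetilde Y\times E')/\mu_2,\qquad \Qc=[(\widetilde R\times E')/\mu_2],
\]
and we pull $\alpha$ back to $\Qc$. In \S\ref{ss:degen} we identify the even rational cohomology of $Y$ with that of $\Rc$, and that of $Q$ with that of $\Qc$. Fix a genus, descendent insertions, the degree $\beta\cdot E=2\ell$ and, for the threefolds, the degree over $E'$. Summing the invariants against $\e(\tau W\cdot\beta+z\cdot\beta)$, with $z\in E_8(-1)_\C$, gives the series of the following theorem.

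\begin{theorem}\label{thm:dual}
The Gromov--Witten series of $Y$ and $Q$ are quasi-Jacobi forms. The transformation $\sigma$ induced by $\tau\mapsto-1/\tau$ sends them to the corresponding series of $(\Rc,\alpha)$ and $(\Qc,\alpha)$, in every genus.
\end{theorem}

The precise conventions are in \S\ref{ss:conv}.

\subsubsection{} Let $\Phi$ be the Borcherds form of weight $4$. Put $q=\e(\tau)$ and $p=\e(\rho)$. At the level 2 cusp, $\Phi$ has the expansion \cite[Example 13.7]{Bor}
\[
\Phi_2=2^8q\prod_{(\ell,m,v)>0}\bigl(1-p^\ell q^m\e(2v\cdot z)\bigr)^{(-1)^{\ell+m}c(\ell m+v^2)},\qquad
\sum_n c(n)q^n=\frac{\eta(2\tau)^8}{\eta(\tau)^8\eta(4\tau)^8}.
\]
Here $v\in E_8(-1)$, and $(\ell,m,v)>0$ means that $\ell>0$, or that $\ell=0$ and $m>0$.

\begin{theorem}\label{thm:phi}
For $\omega=\tau W+\frac\rho2E+z$, and $\tau'$ the K\"ahler parameter of $E'$, we have
\begin{align*}
F_1^A(\Rc,\alpha)&=-\tfrac18\log\Phi_2=-F_1^B(Y),\\
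F_1^A(\Qc,\alpha)&=-\tfrac12\log\Phi_2-12\log\eta(\tau')=F_1^B(Q),
\end{align*}
where the $B$-side potentials are taken at the level 2 cusp.
\end{theorem}

\subsubsection{} In higher genus, define $\omega_g(n)$ and $\nu_g(n)$ by
\begin{align*}
\sum_{g,n}\omega_g(n)(-\xi^2)^{g-1}q^n&=\prod_{m\geq1}\frac{(1-e^\xi q^{2m})^2(1-e^{-\xi}q^{2m})^2(1-q^{2m})^4}{(1-e^\xi q^m)^2(1-e^{-\xi}q^m)^2(1-q^m)^{12}},\\
\sum_{g,n}\nu_g(n)(-\xi^2)^{g-1}q^n&=\frac{q^{-1}}{8\cosh^2(\xi/2)}\prod_{m\geq1}\frac{(1-q^m)^4}{(1+e^\xi q^m)^2(1+e^{-\xi}q^m)^2(1-q^{2m})^{12}}.
\end{align*}
Let $N_{g,\beta}$ be the integral of $(-1)^{g-1}\lambda_{g-1}$ over the virtual class. We take $\beta$ modulo torsion and sum over its lifts with their weights. The Klemm--Mari\~no formula, proven by Oberdieck \cite{Ob}, is
\begin{equation}\label{eq:KM}
N^Y_{g,\beta}=2\sum_{\text{odd }k\mid\beta}k^{2g-3}\,\omega_g\bigl(\beta^2/2k^2\bigr).
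\end{equation}
Here is its counterpart at the level 2 cusp.

\begin{theorem}\label{thm:KM2}
Let $g,\ell\geq1$ and $\beta\cdot E=2\ell$. Then $N^{\Rc,\alpha}_{g,\beta}$ vanishes unless $\beta=2\ell W+mE+2v$ with $v\in E_8(-1)$. In that case
\[
N^{\Rc,\alpha}_{g,\beta}=\sum_{k\mid(\ell,m,v)}k^{2g-3}\,b_g\Bigl(\frac\ell k,\frac mk,\frac vk\Bigr),\quad
b_g(\ell,m,v)=\begin{cases}\nu_g(\ell m+v^2),&\ell\text{ odd},\\ (-1)^m4^{g-1}\omega_g\bigl(\frac{\ell m+v^2}2\bigr),&\ell\text{ even}.\end{cases}
\]
\end{theorem}

\subsection{The case of flat manifolds}
A cusp presents a flat manifold as the quotient of an algebraic torus by a crystallographic group $\Pi$. The mirror is the dual torus fibration, and torsion in $\Pi$ makes it an orbifold. In Theorem \ref{thm:flat} we compute both potentials as the same sum over the conjugacy classes of $\Pi$. This contains the bielliptic formulas of \cite{AE} and extends them to all cusps and all dimensions.

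\subsection{Earlier work and scope}

\subsubsection{} The idea that duality exchanges free translations with gerbes is not ours. It appears in string theory \cite{VW,Sha} and in Fourier--Mukai theory \cite{DP}. Schimannek \cite{Sch} predicted on physical grounds that different cusps of the K\"ahler moduli of a genus one fibration carry geometries with torsion $B$-fields, with partition functions related by modular transformations. Theorem \ref{thm:dual} proves a statement of this type.

The degeneration of $Y$ and the passage from absolute to relative invariants are due to Maulik--Pandharipande \cite{MP06,MP08}. Oberdieck \cite{Ob} used this degeneration to show that the series of $Y$ are quasi-Jacobi forms. The new ingredient is Proposition \ref{prop:basic}, which identifies their modular transforms geometrically.

\subsubsection{} We do not treat Beauville--Bogomolov factors that are simply connected of dimension at least three. In particular the sign $(-1)^{n-1}$ is not a general rule, as the product of a quintic and an Enriques surface shows \cite{AE}. In genus at least two we compare two $A$-side theories, one Fourier--Jacobi coefficient at a time, and make no claim about an analytic $B$-model.

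\section{Translations and gerbes on an elliptic curve}

Let $B$ be a projective manifold with an involution, and let $\mu_2$ act on $E$ by a translation of order two. Put
\[
B^{(1)}=(B\times E)/\mu_2,\qquad B^{(2)}=[B/\mu_2]\times E.
\]
We equip $B^{(2)}$ with the gerbe $(-1)^{a\cup x}$, where $x$ is the class of $B\to[B/\mu_2]$. Pull-back identifies the rational cohomology of both spaces with $H^*(B)^{\mu_2}\otimes H^*(E)$. Let $W$ be the point class of $E$. This section proves the following statement, in the sense of Definition \ref{def:dual}.

\begin{theorem}\label{thm:pieces}
Let $B=\P^1$ or $B=\P^1\times E'$, with the involution acting by $-1$ on each factor. Then $B^{(1)}$ and $B^{(2)}$ are dual, both absolutely and relative to a general fiber over $\P^1/\mu_2$.
\end{theorem}

\subsection{Conventions}\label{ss:conv}

\subsubsection{} Let $\mathsf J_\ell$ be the span of the quasi-Jacobi forms for $\Gamma(2)$, of all weights and of index $\ell$ times the Cartan matrix of $E_8$, with $\Delta=\eta^{24}$ inverted. Forms of different weights are linearly independent. A form $\phi$ of weight $w$ is the holomorphic part of a unique almost holomorphic Jacobi form $\widehat\phi$, see \cite[\S2.3]{Ob}. With $\Sm=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, we define $\sigma\phi$ as the holomorphic part of
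\[
(\widehat\phi\,|\,\Sm)(\tau,z)=\tau^{-w}\,\e(\ell z^2/\tau)\,\widehat\phi(-1/\tau,z/\tau).
\]
Here $z^2$ is computed in $E_8(-1)$. The operator $\sigma$ is linear and multiplicative, and it fixes the forms of level one.

\subsubsection{} Each of our targets $V$ has a distinguished class $W$, possibly a copy of $E_8(-1)$ in $H^2(V)$, and some maps to curves. We call the degrees $\mathbf k$ over these curves the base degrees. For a list $I$ of $n$ insertions $\psi^{a_i}\gamma_i$ put
\[
\langle I\rangle^V_{g,\mathbf k}=\sum_{\beta}\alpha(\beta)\,q^{W\cdot\beta}\,\e(z\cdot\beta)\int_{[\Mb_{g,n}(V,\beta)]^{vir}}c(\mathbb E^\vee)\prod_i\psi_i^{a_i}\ev_i^*\gamma_i .
\]
The sum runs over the classes of base degrees $\mathbf k$, and $\mathbb E$ is the Hodge bundle of the coarse curve. We always assume $n\geq1$ or $\mathbf k\neq0$. Nothing is lost, since the other invariants follow from the divisor and dilaton equations.

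Disconnected series $\langle I\rangle^\bullet$ are summed over the genus with weight $u^{2g-2}$, and each component is subject to the same assumption. Relative series $\langle I\,|\,\nu\rangle^\bullet$ are defined likewise, for $\nu$ a cohomology weighted partition.

\begin{definition}\label{def:dual}
Two targets with identified insertions are \emph{dual} if the series of the first are quasi-Jacobi forms as above, and $\sigma$ sends them to the series of the second.
\end{definition}

We use the degeneration formula \cite{Li,AF} only along divisors that avoid the orbifold locus. It applies to these series. Indeed $c(\mathbb E^\vee)$ is multiplicative under gluing, and a gerbe on the total space gives a locally constant weight which is multiplicative as well.

\subsubsection{} We need two results of Oberdieck--Pixton.
\begin{itemize}
\item[(E)] Let $\delta_1,\dots,\delta_n\in H^*(E)$ have total complex degree $|\delta|$. The series of Gromov--Witten classes $\Omega^E(\tau)\in H^*(\Mb_{g,n})[[q]]$ of $E$ is a quasimodular form of level one and weight $2g-2+2|\delta|$ \cite{OP18}.
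\item[(R)] The descendent series of $R$ with $\beta\cdot E=k$ are $\Delta^{-k/2}$ times quasi-Jacobi forms of level one, of index $k/2$ times the Cartan matrix \cite{OP19}.
\end{itemize}
The class $\Omega^E$ has codimension $g-1+|\delta|$. It vanishes for $|\delta|<1$ by translation invariance. By monodromy it is invariant under the action of $SL_2(\Z)$ on $H^1(E)$, hence under $SL_2(\R)$. Pulling the insertions back by an isogeny of degree two therefore multiplies it by $2^{|\delta|}$.

Integrals of tautological classes are polynomials in descendent invariants \cite{FP}, and the Gromov--Witten classes of $E'$ are tautological \cite{Jan}. So (R) also holds with $c(\mathbb E^\vee)$ inserted, and by the product formula \cite{Beh} it holds for $R\times E'$.

\subsection{The basic duality}

\begin{proposition}\label{prop:basic}
Let $B=(\P^1)^j$, with the involution acting by $-1$ on each factor. Then $B^{(1)}$ and $B^{(2)}$ are dual.
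\end{proposition}

\subsubsection{} Fix the base degrees and insertions $\psi^{a_i}(h_i\otimes\delta_i)$, with $h_i\in H^*(B)$. Let $\varphi(\tau)$ be the corresponding series of $B\times E$. In genus zero all maps are constant in $E$ and all torsors are trivial. The series of $B^{(1)}$ and $B^{(2)}$ are then both equal to the constant $\varphi/2$. So let $g\geq1$. By the divisor equation we may assume $n\geq1$.

Write $\Mb=\Mb_{g,n}$. Let $\Omega^B\in H^*(\Mb)$ be the push-forward of the virtual class of $B$, capped with $c(\mathbb E^\vee)\prod\psi_i^{a_i}\ev_i^*h_i$. Since $E$ has no rational curves, the space of stable maps to $B\times E$ is the fiber product over $\Mb$ of those to $B$ and to $E$. The product formula gives $\varphi=\int_{\Mb}\Omega^B\,\Omega^E$.

The manifold $B^{(1)}$ is a fiber power of $\P(\mathcal O\oplus L)$ over $E/\mu_2$, with $L$ of degree zero. It is therefore a deformation of $B\times(E/\mu_2)$, and its series is $2^{-|\delta|}\varphi(\tau/2)$. By (E),
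\begin{equation}\label{eq:target}
\sigma\bigl(2^{-|\delta|}\varphi(\tau/2)\bigr)=2^{2g-2+|\delta|}\,\varphi(2\tau).
\end{equation}
We must show that this is the series of $B^{(2)}$.

\subsubsection{} Let $\Nb$ be the stack of $n$-pointed twisted stable maps of genus $g$ to $[\mathrm{pt}/\mu_2]$. It is smooth and proper, and $\epsilon:\Nb\to\Mb$ is flat of degree $2^{2g-1}$. Let $\partial\subset\Nb$ be the normal crossings divisor of curves with an orbifold node. Such nodes are non-separating, because the markings are untwisted. We have
\[
\Mb_{g,n}(B^{(2)})=\Mb_{g,n}([B/\mu_2])\times_{\Nb}\bigl(\Nb\times_{\Mb}\Mb_{g,n}(E)\bigr),
\]
and the weight is a locally constant function on the second factor. Let $\Omega^{[B/\mu_2]}$ and $\Omega^{E,\alpha}$ be the classes on $\Nb$ defined by the two factors, the second one with this weight. By the product formula for stacks \cite{AJT}, the series of $B^{(2)}$ is
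\begin{equation}\label{eq:B2}
\int_{\Nb}\Omega^{[B/\mu_2]}\;\Omega^{E,\alpha}.
\end{equation}

\begin{lemma}\label{lem:open}
The classes $\Omega^{[B/\mu_2]}$ and $\epsilon^*\Omega^B$ agree on $\Nb\setminus\partial$.
\end{lemma}
\begin{proof}
Let $\pi:J\to\Mb$ be the semi-abelian scheme of line bundles $L$ of multidegree zero, trivialized at the first marking. Let $o$ be its zero section and $i:J[2]\to J$ the inclusion. Then $J[2]$ is an \'etale double cover of $\Nb\setminus\partial$.

Stable sections of the $j$-th fiber power of $\P(\mathcal O\oplus L)$ form a stack which is proper over $J$ and has a relative perfect obstruction theory. Our integrand is defined on it, the $h_i$ being polynomials in the classes $c_1(\mathcal O(1))$. We obtain a class $\Omega\in H^*(J,\Q)$. By base change, $o^*\Omega=\Omega^B$, and $i^*\Omega$ is the pull-back of $\Omega^{[B/\mu_2]}$. It remains to see that $i$ and $o\pi i$ induce the same map on rational homology.

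Multiplication by $3$ acts by $3^r$ on the sheaf $R^{2g-r}\pi_!\Q$, whose stalks are the groups $H_r$ of the fibers. By the Leray spectral sequence with compact supports, $\pi_*$ is injective on the classes in $H_*(J,\Q)$ fixed by $[3]_*$. Now $[3]i=i$ and $[3]o=o$. So for any class $\xi$, both $i_*\xi$ and $(o\pi i)_*\xi$ are fixed. They have the same image under $\pi_*$, hence they are equal.
\end{proof}

\begin{lemma}\label{lem:gerbe}
The class $\Omega^{E,\alpha}$ has the following properties.
\begin{enumerate}
\item Its pull-back to the normalization of $\partial$ vanishes.
\item $\epsilon_*\Omega^{E,\alpha}=2^{2g-2+|\delta|}\,\Omega^E(2\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After a further double cover, the distinguished orbifold node has ordered branches $p_\pm$. Let $C^\nu$ be the coarse curve normalized at this node. By the splitting axiom for $E$, the virtual class pulls back to the virtual class of maps $f:C^\nu\to E$, capped with the pull-back by $(\ev_+,\ev_-)$ of the Thom class of the diagonal of $E\times E$.

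On a nearby smooth curve, the torsor is Poincar\'e dual to a cycle modulo $2$ that crosses the vanishing loop once. It specializes to a chain $c$ on $C^\nu$ with boundary $p_++p_-$, whose relative homology class is canonical. Let $\mathcal L$ be the rank one local system on $E$ with monodromy $(-1)^a$. Parallel transport along $f(c)$ trivializes $(\ev_+,\ev_-)^*(\mathcal L\boxtimes\mathcal L)$. Over the diagonal, this trivialization differs from the tautological one by $(-1)^{a(f(c))}$, which is the weight.

The weighted class is therefore obtained by capping with the pull-back of the class of the diagonal in $H^2(E\times E,\mathcal L\boxtimes\mathcal L)$. This group is zero, because $H^*(E,\mathcal L)=0$.

(2) The projection $\Nb\times_{\Mb}\Mb_{g,n}(E)\to\Mb_{g,n}(E)$ is flat and proper. Its weighted degree over a map $f$ can be computed on a nearby smooth curve $\Sigma$, to which $f$ extends continuously. It equals
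\[
\frac12\sum_{x\in H^1(\Sigma,\Z/2)}(-1)^{f^*a\,\cup\,x},
\]
which is $2^{2g-1}$ if $f^*a=0$ and $0$ otherwise. The maps with $f^*a=0$ are those that lift to the double cover of $E$ defined by $a$. Each has two lifts, of half the degree. The insertions are pulled back by this isogeny, so the total factor is $2^{2g-1}\cdot\frac12\cdot2^{|\delta|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
By Lemma \ref{lem:open} and \cite[Cor.~8.2.8]{Del}, the difference $\Omega^{[B/\mu_2]}-\epsilon^*\Omega^B$ is pushed forward from the normalization of $\partial$. By Lemma \ref{lem:gerbe}(1) it does not contribute to \eqref{eq:B2}. Lemma \ref{lem:gerbe}(2) then shows that \eqref{eq:B2} equals \eqref{eq:target}.
\end{proof}

\subsection{Relative invariants}

\subsubsection{} Let $i:D\to V$ be a smooth fiber of one of the maps to a curve, disjoint from the orbifold locus. Assume that $D=D'\times E$, with $D'$ a point or a curve. Assume also that $W$ restricts to the point class of $E$, and that $\alpha$ and $E_8(-1)$ restrict trivially. We record the degree over $D'$ by a variable $q'$. The next lemma is the reconstruction of \cite{MP06}, with control of the coefficients.

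\begin{lemma}\label{lem:rel}
Each series $\langle I\,|\,\nu\rangle^\bullet$ of $(V,D)$ is a linear combination of disconnected series of $V$ with the same degree $k=\beta\cdot D$. The coefficients lie in $\mathsf{QMod}((u))[[q']]$, where $\mathsf{QMod}$ is the ring of quasimodular forms of level one. The combination depends only on $D$, $i^*$ and $i_*$.
\end{lemma}
\begin{proof}
Fix a homogeneous basis of $H^*(D)$ containing $1$. Let $\mu=((\mu_j,\delta_j))_j$ be a partition of $k$ weighted by this basis, with no repeated part of odd cohomological degree. Put $I_\mu=(\psi^{\mu_j-1}i_*\delta_j)_j$. Degenerate $V$ to the normal cone of $D$, and move $I_\mu$ into the bubble $\P^1\times D$. This gives
\[
\langle I,I_\mu\rangle^\bullet=\sum_\nu C_{\mu\nu}\,\langle I\,|\,\nu\rangle^\bullet+(\text{relative series with fewer insertions from }I).
\]
All coefficients are relative series of the bubble. They are quasimodular of level one by the product formula \cite{LQ} and (E). By induction on $I$, it suffices to invert the matrix $C$, and for this we may set $q'=0$.

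Consider a connected curve in the bubble, of genus $g$ and degree $m$ over $\P^1$. Suppose it has $l$ relative markings and carries $r$ parts of $\mu$, of total size $m'$. After imposing the descendents, the virtual class of relative maps to $\P^1$ has dimension
\[
d=2g-2+l+r+m-m'.
\]
A non-zero class $\Omega^E$ has codimension at least $g$, so only $d\geq g$ contributes. Over all components, $\sum d=\sum(2g-2)+l(\mu)+l(\nu)$, where $l(\cdot)$ denotes the length. After multiplying rows and columns by powers of $u$, the matrix $C$ is thus a power series in $u$. Its constant term involves only components with $g=d=0$, so it has rational entries. We show that this constant term is triangular.

These components have $l\geq1$, since the square of the point class of $\P^1$ is zero. The equation $d=0$ reads $m-l=m'-r-2(l-1)$. Summing gives $l(\nu)\geq l(\mu)$, with equality only if every component has $l=1$. In that case each component merges its parts $(\mu_j,\delta_j)$ into the single part $(1+\sum(\mu_j-1),\prod\delta_j)$. The number of parts different from $(1,1)$ drops, unless each component has at most one of them. Then $\nu=\mu$. This diagonal entry is non-zero by the divisor equation and the evaluation $\langle\psi^{m-1}\mathrm{pt}\,|\,(m)\rangle_0=1/m!$ on $\P^1$.
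\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieces}]
The operator $\sigma$ is $\mathsf{QMod}$-linear, and the maps $i^*$, $i_*$ agree for $B^{(1)}$ and $B^{(2)}$. By Lemma \ref{lem:rel}, absolute duality implies relative duality. Proposition \ref{prop:basic} therefore settles $B=\P^1$ and $B=\P^1\times\P^1$.

Now degenerate $E'$ to a N\'eron $2$-gon. The involution preserves its two components and exchanges its two nodes. So $(\P^1\times E')^{(i)}$ degenerates to two copies of $(\P^1\times\P^1)^{(i)}$ glued along $\P^1\times E$. The gerbe and all cohomology classes extend to the total space. The degeneration formulas for $i=1,2$ have the same terms, and $\sigma$ is multiplicative. This proves absolute duality for $B=\P^1\times E'$, and Lemma \ref{lem:rel} gives the relative statement.
\end{proof}

\section{The level 2 cusp of the Enriques moduli}

In this section we prove Theorems \ref{thm:dual}, \ref{thm:KM2} and \ref{thm:phi}, in this order.

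\subsection{Proof by degeneration}\label{ss:degen}

\subsubsection{} By \cite[\S1.3]{MP08}, the Enriques surface has a degeneration with smooth total space and central fiber $R\cup_E(\P^1)^{(1)}$. For $\Rc$, degenerate $R$ to the normal cone of $E$ and let the two branch fibers move into the bubble. The central fiber is $R\cup_E(\P^1)^{(2)}$. The gerbe of \S\ref{ss:defR} extends to the total space. It is trivial on $R$ and equal to $(-1)^{a\cup x}$ on $(\P^1)^{(2)}$.

The classes $W$ on the two components glue. The point class, the class $E$ and the lattice $E_8(-1)$ extend from $R$ by zero. With the unit, these classes span the rational cohomology of the general fiber in both degenerations. This identifies $H^*(Y,\Q)$ with $H^*(\Rc,\Q)$.

Both families have a double cover which is trivial over $R$ and equal to $\P^1\times E$ over the other component. Twisting $E'$ by it gives degenerations of $Q$ and $\Qc$ to
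\[
(R\times E')\cup_{E\times E'}(\P^1\times E')^{(i)},\qquad i=1,2.
\]
Their even cohomology is generated by that of the surface and the point class of $E'$.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
On the second component, the class of the gluing divisor is twice the class of the line bundle induced by $\mathcal O_{\P^1}(1)$. So only even degrees $\beta\cdot E=2\ell$ occur. The degeneration formula writes each disconnected series as a sum of products of a relative series of $R$ (or $R\times E'$) with a relative series of the second component.

The first factors are the same for $i=1$ and $i=2$. By (R) and Lemma \ref{lem:rel} they are elements of $\mathsf J_\ell$ of level one, so $\sigma$ fixes them. By Theorem \ref{thm:pieces}, $\sigma$ sends the second factors for $i=1$ to those for $i=2$. Connected series are universal polynomials in disconnected ones, and the theorem follows.
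\end{proof}

\subsection{The second Klemm--Mari\~no formula}

\subsubsection{} In $H^2(Y,\Z)$ modulo torsion, the orthogonal complement of $E_8(-1)$ is a hyperbolic plane. The fiber is $E=2f$ with $f$ primitive. Since $W^2=0$ and $W\cdot E=1$, the classes $f$ and $2W$ form its standard basis. The natural modular variable of $Y$ is therefore $t=\tau/2$.

Put $w=2g-2$ and $\omega_g(t)=\sum\omega_g(n)\e(nt)$. Let $G_k=-B_k/2k+\sum\sigma_{k-1}(n)q^n$ for even $k\geq2$. The Taylor expansion of the Jacobi theta function gives \cite[\S2.2]{Ob}
\begin{equation}\label{eq:omega}
\sum_g\omega_g(t)(-\xi^2)^{g-1}=\frac{\eta(2t)^8}{\eta(t)^{16}}\exp\Bigl(4\sum_k\bigl(G_k(t)-G_k(2t)\bigr)\frac{\xi^k}{k!}\Bigr).
\end{equation}
Let $\vartheta(t,z)=\sum_{v\in E_8(-1)}\e(-v^2t/2+v\cdot z)$. Then $\phi=2\omega_g\vartheta$ is a quasi-Jacobi form of weight $w$ for $\Gamma_0(2)$. Formula \eqref{eq:KM} says that the series of $Y$ of degree $2\ell$ without insertions is $H_\ell(\tau/2,z)$, where
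\begin{equation}\label{eq:hecke}
H_\ell=\ell^{w-1}\sum_A\phi\,|\,A .
\end{equation}
Here $A$ runs over the $\Gamma_0(2)$-orbits of integral matrices of determinant $\ell$ whose first column is $\binom10$ modulo $2$. Matrices act through the completions, normalized so that $A=\left(\begin{smallmatrix}k&b\\0&d\end{smallmatrix}\right)$ gives $d^{-w}\phi(\frac{kt+b}d,kz)$.

\begin{proof}[Proof of Theorem \ref{thm:KM2}]
By Theorem \ref{thm:dual}, the series of $(\Rc,\alpha)$ is $2^w(H_\ell|\Sm)(2\tau,2z)$. The matrices $A\Sm$ are those whose second column is $\binom10$ modulo $2$. With $kd=\ell$, their orbits are represented by
\[
\Sm\begin{pmatrix}k&b\\0&d\end{pmatrix},\ \ d\text{ odd},\ b\in2\Z/2d\Z,\qquad\text{and}\qquad
\begin{pmatrix}k&b\\0&d\end{pmatrix},\ \ d\text{ even},\ b\in\Z/d\Z\text{ odd}.
\]
We have $\vartheta|\Sm=\vartheta$, $\eta(2t)^8|\Sm=2^{-4}\eta(t/2)^8$ and $G_k(2t)|\Sm=2^{-k}G_k(t/2)$. By \eqref{eq:omega}, the generating function of the forms $2^{w+1}(\omega_g|\Sm)(2\tau)$ is
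\[
\frac{\eta(\tau)^8}{8\,\eta(2\tau)^{16}}\exp\Bigl(4\sum_k\bigl(2^kG_k(2\tau)-G_k(\tau)\bigr)\frac{\xi^k}{k!}\Bigr).
\]
By the same Taylor expansion, this is the product that defines $\nu_g(n)$.

For the first family of matrices, the sum over $b$ keeps the exponents $dm/2$ of $\e(t)$ in $\phi|\Sm$, with a factor $d$. This gives $k^{w-1}\nu_g(dm+v^2)\,q^{km}\e(2kv\cdot z)$. For the second family it keeps the exponents $dm/2$ in $\phi$, with a factor $(-1)^md/2$. This gives $k^{w-1}(-1)^m2^w\omega_g(\frac{dm+v^2}2)\,q^{km}\e(2kv\cdot z)$. These are the two cases of the theorem.
\end{proof}

\subsection{Distinguished sections and genus one}

\subsubsection{} The Enriques period lattice is $U\oplus U(2)\oplus E_8(-2)$. Let $e_1,f_1$ and $e_2,f_2$ be the standard bases of $U$ and $U(2)$. The level $i$ cusp is defined by $e_i$. The distinguished period at that cusp is the one normalized by $(\Omega_i,e_i)=1$, namely
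\begin{align*}
\Omega_1&=f_1+\tfrac\tau2f_2+\rho e_2+z-(\tau\rho+z^2)e_1,\\
\Omega_2&=\tfrac12f_2-\tau f_1-\rho e_1+z-(\tau\rho+z^2)e_2 .
\end{align*}
In both cases $(\tau,\rho,z)$ are canonical coordinates. Put $\Phi_i=\Phi(\Omega_i)$. One checks that $\Omega_2(-1/\tau,\rho+z^2/\tau,z/\tau)=\tau^{-1}\Omega_1(\tau,\rho,z)$. As $\Phi$ is homogeneous of degree $-4$,
\begin{equation}\label{eq:phi12}
\Phi_2(-1/\tau,\ \rho+z^2/\tau,\ z/\tau)=\tau^4\,\Phi_1(\tau,\rho,z).
\end{equation}

Up to constants, $\tau_{BCOV}(Y)=\|\Phi\|^{1/2}$ by \cite{Yos} and \cite[\S4]{AE}, and $\tau_{BCOV}(Q)=\|\Phi\|^2\|\Delta\|^2$ by \cite[\S13]{FLY}. The Petersson factors and the norms of the distinguished sections are homogeneous functions of the imaginary parts. Hence \eqref{eq:FB} and Lemma \ref{lem:hom} give, at the level $i$ cusp,
\[
F_1^B(Y)=\tfrac18\log\Phi_i,\qquad F_1^B(Q)=-\tfrac12\log\Phi_i-12\log\eta(\tau').
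\]

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Write $-\frac18\log\Phi_i=\sum_{\ell\geq0}\phi^{(i)}_\ell p^\ell$. We have $F_1^A(Y)=-\frac18\log\Phi_1$ by \cite{Ob}. For $\ell\geq1$, \eqref{eq:hecke} shows that $\phi_\ell^{(1)}$ is a Jacobi form of weight zero, equal to its own completion and even in $z$. By \eqref{eq:phi12}, $\phi^{(2)}_\ell|\Sm=\phi^{(1)}_\ell$, and so $\sigma\phi_\ell^{(1)}=\phi^{(2)}_\ell$. For $\ell=0$, \eqref{eq:KM} and \eqref{eq:phi12} give
\[
\phi_0^{(1)}=\log\eta(\tau)-2\log\eta(\tau/2),\qquad\phi_0^{(2)}=\log\eta(\tau)-2\log\eta(2\tau)+\text{const},
\]
and $\sigma$ exchanges their derivatives. The first derivatives of \eqref{eq:FA} are the genus one series with one divisor insertion. Theorem \ref{thm:dual} therefore gives $F_1^A(\Rc,\alpha)=-\frac18\log\Phi_2$.

For the threefold, $F_1^A(Q)=4F_1^A(Y)-12\log\eta(\tau')$, see \cite[\S3]{MP08}. Indeed the genus one curves that lift to $\widetilde Y\times E'$ contribute half of its potential, and the others lie in the four double Enriques fibers. This is the mirror identity at the level 1 cusp. Applying Theorem \ref{thm:dual} once more gives the one at the level 2 cusp.
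\end{proof}

\section{Mirror constructions for flat manifolds}

In this section we construct the mirror of each cusp and state the formula, Theorem \ref{thm:flat}. It is proven in the two sections that follow.

\subsection{Cusps and their duals}\label{ss:cusps}

\subsubsection{} Let $X=V/\Gamma$ be a flat polarized manifold of dimension $n\geq2$. A cusp is given by a primitive Lagrangian sublattice $N$ of the translation lattice, normal in $\Gamma$. We put $\Pi=\Gamma/N$ and let $Z$ be a point.

For a bielliptic surface $(Z\times F)/G$, with $G$ acting on $F$ by translations, a cusp of the modular curve is given by a primitive sublattice $N\subset H_1(F,\Z)$ of rank one. We let $\Pi$ be the preimage of $G\subset F$ in $\C/N$, and keep the elliptic curve $Z$ fixed.

In both cases, with $T=N\otimes\C^*$, we have a free quotient
\[
X=(T\times Z)/\Pi .
\]
The action on $T$ is $\zeta\mapsto q(\gamma)\,\gamma(\zeta)$ for a cocycle $q:\Pi\to T$. The family near the cusp is obtained by varying $q=q_0\,\e(\upsilon)$, with $q_0$ unitary. The canonical coordinate $\upsilon$ runs over a tube domain in the subspace of $H^1(\Pi,N_\C)$ that preserves the polarization. With $y=\im\upsilon$, the group $\Pi$ acts properly and cocompactly on $N_\R$ by $v\mapsto\gamma v+y(\gamma)$. We fix a $\Pi$-invariant rational inner product on $N_\R$.

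\subsubsection{} Let $M$ be the dual lattice of $N$, and define
\[
X^\vee=\bigl[(N_\R\times M_\R/M\times Z)/\Pi\bigr],
\]
with the linear action on $M_\R/M$. The inner product and the pairing make $N_\R\times M_\R$ a Hermitian vector space. For rational $y$, which suffices below by continuity, $X^\vee$ is the quotient stack of an abelian variety by a finite group.

Write $\zeta^m$ for the value of a character $m\in M$ at $\zeta\in T$. Then
\[
\bigl((m,\gamma),(m',\gamma')\bigr)\longmapsto q(\gamma)^{-\gamma m'}
\]
is a $2$-cocycle on $M\rtimes\Pi$. It defines a class in $H^2(X^\vee,\C^*)$, whose value on the torus given by commuting elements $a=(m,s)$ and $b=(m',\gamma)$ is
\begin{equation}\label{eq:weight}
q^{a\wedge b}=q(\gamma)^{\gamma m}\,q(s)^{-sm'}.
\end{equation}
Its modulus is $e^{-2\pi\area}$, the area being measured in $N_\R\times M_\R$. We let $\alpha$ be the class defined by $q_0$, and $\e(\omega)$ the one defined by $\e(\upsilon)$. This is the mirror map. The K\"ahler parameter of $Z$ will not appear in $F_1^A$.

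\subsection{The formula}

\subsubsection{} Call $\gamma\in\Pi$ \emph{axial} if $N^\gamma$ has rank one. Such an element translates a unique line in $N_\R$, its axis, by some length $y_\gamma\geq0$. We attach to it the following data:
\begin{itemize}
\item generators $n_\gamma$ of $N^\gamma$ and $m_\gamma$ of $M^\gamma$, with $\kappa=\langle m_\gamma,n_\gamma\rangle=|m_\gamma||n_\gamma|$;
\item the weight $w(\gamma)=\det(1-\gamma\,|\,N/N^\gamma)\,\chi(Z^\gamma)$;
\item the orbifold length $l_\gamma$ of the axis modulo the centralizer $C(\gamma)$.
\end{itemize}
If $\gamma$ has infinite order, then $l_\gamma=y_\gamma/[C(\gamma):\langle\gamma\rangle]$. We then put $q_\gamma=q(\gamma)^{m_\gamma}$, choosing the sign of $m_\gamma$ so that $|q_\gamma|<1$. If $\gamma$ has finite order $d_\gamma$, then $l_\gamma/|n_\gamma|$ is a rational linear function of $y$. Let $\Psi(d)=d\prod_{p\mid d}(1+1/p)$, and let $\mathsf L$ be the linear function of $\upsilon$ with
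\begin{equation}\label{eq:L}
\re\mathsf L=\frac\pi{12}\sum_{[\gamma]\text{ axial, finite order}}\Psi(d_\gamma)\,w(\gamma)\,\frac{l_\gamma}{|n_\gamma|}.
\end{equation}
Sums over $[\gamma]$ are over conjugacy classes.

\begin{theorem}\label{thm:flat}
At every cusp,
\[
F_1^A(X^\vee,\alpha)=(-1)^{n-1}F_1^B(X)=\mathsf L+\frac12\sum_{[\gamma]\text{ axial, infinite order}}\frac{w(\gamma)}{[C(\gamma):\langle\gamma\rangle]}\,\frac{q_\gamma}{1-q_\gamma}.
\]
\end{theorem}

The sum converges, since $\Pi$ has polynomial growth and $|q_\gamma|$ decays exponentially in $y_\gamma$.

\subsubsection{} Take a bielliptic surface with $G=\Z/2$. At the cusp used in \cite{AE} we have $\Pi=\Z$, and the formula gives their potential $2\log\eta(2\tau)-4\log\eta(\tau)$. At the other cusp $\Pi=\mu_2\times\Z$, the mirror is $[Z/\pm1]$ times an elliptic curve, and the potential is $2\log\eta(\tau)-4\log\eta(2\tau)$.

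In dimension three such orbifolds cannot be avoided by a good choice of cusp. There are flat Calabi--Yau threefolds whose holonomy is dihedral of order $8$ \cite{OS}. They have $h^{1,1}=h^{2,1}=2$. They also have cusps, since they are covered by $E_1\times E_2^2$ for arbitrary elliptic curves $E_1,E_2$.

\begin{corollary}
At no cusp of these threefolds is $F_1^B$ the genus one potential of a flat manifold.
\end{corollary}
\begin{proof}
Here $\Pi$ is an orientation preserving space group with dihedral point group. Closed flat real $3$-manifolds have abelian holonomy, so $\Pi$ has torsion. A non-trivial torsion element is a rotation, so it is axial with $w(\gamma)>0$. All terms of \eqref{eq:L} are positive, so $\mathsf L\neq0$. But a flat manifold has $c_2=0$, and its potential has no linear term.
\end{proof}

\section{$F_1^B$ of a flat manifold}

We prove the second equality of Theorem \ref{thm:flat}, using the flat metric induced by our inner product.

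\subsection{The heat trace}

\subsubsection{} Put $\theta(t)=\sum_{i,j}(-1)^{i+j}ij\operatorname{Tr}e^{-t\Delta^{i,j}}$. We may take $\Delta$ to be the Riemannian Laplacian, since rescaling it multiplies the BCOV torsion $\mathcal T$ by a constant. Write the heat kernel as a sum over $\Gamma$. An element with linear part $\gamma\in U(n)$ contributes the scalar kernel times
\[
\Bigl|\sum_i(-1)^ii\operatorname{tr}\wedge^i\gamma\Bigr|^2=\Bigl|\frac d{dx}\det(1-x\gamma)\big|_{x=1}\Bigr|^2 .
\]
By freeness, $1$ is an eigenvalue of $\gamma$. The factor vanishes if this eigenvalue is multiple, and in particular for the identity. If it is simple, the factor cancels the Gaussian integral in the normal directions. What remains is the scalar kernel on the invariant complex line.

We group these terms by their image $\gamma\in\Pi$, which is axial. Let $T_\gamma=N^\gamma\otimes\C^*$. The invariant lines project to the $\gamma$-invariant translates $C$ of $T_\gamma$ in $T\times Z$. These are the fixed points of $\gamma$ on $(T/T_\gamma)\times Z$, so there are $w(\gamma)$ of them. On $C$, the element $\gamma$ multiplies by some $\e(\xi_C)\in\C^*\simeq T_\gamma$. Therefore
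\begin{equation}\label{eq:theta}
\theta(t)=\sum_{[\gamma]}\sum_C\frac{l_\gamma|n_\gamma|}{4\pi t}\sum_{j\in\Z}\exp\Bigl(-\frac{|j+\xi_C|^2|n_\gamma|^2}{4t}\Bigr).
\end{equation}
This function is exponentially small at $0$ and bounded at $\infty$. Hence $\log\mathcal T=-\zeta'(0)$, where $\zeta(s)$ is the continuation of $\Gamma(s)^{-1}\int_0^\infty t^{s-1}\theta(t)\,dt$ from $\re s<0$. A part $\theta_1$ of $\theta$ which is $O(t^{-1/2})$ at infinity contributes $-\int_0^\infty\theta_1\,dt/t$ to $\log\mathcal T$.

\subsection{The three contributions}

\subsubsection{Elements of finite order.} If $\gamma$ has order $d$, then by freeness $\e(\xi_C)$ is a root of unity of exact order $d$. The integral of the term of $C$ against $dt/t$ is
\[
\frac{l_\gamma}{\pi|n_\gamma|}\sum_{j\in\Z}(j+\xi_C)^{-2}.
\]
Replacing $\gamma$ by $\gamma^k$, with $k$ prime to $d$, permutes the conjugacy classes and preserves $l_\gamma$ and the curves $C$. So we may average over the primitive $d$-th roots of unity. The average of the inner sum is
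\[
\frac{d^2}{|(\Z/d)^*|}\sum_{k\in\Z,\ (k,d)=1}k^{-2}=\frac{\pi^2}3\Psi(d).
\]
By \eqref{eq:L}, these elements contribute $-4\re\mathsf L$ to $\log\mathcal T$.

\subsubsection{Elements of infinite order.} Here $y_\gamma=|n_\gamma|\im\xi_C>0$. By Poisson summation, the term of $C$ in \eqref{eq:theta} is
\[
l_\gamma\,\frac{e^{-y_\gamma^2/4t}}{\sqrt{4\pi t}}\sum_{k\in\Z}\e(k\re\xi_C)\,e^{-4\pi^2k^2t/|n_\gamma|^2}.
\]
We use $\int_0^\infty(4\pi t)^{-1/2}e^{-a^2/4t-b^2t}\,dt/t=e^{-ab}/a$. The terms with $k\neq0$ integrate to $2(l_\gamma/y_\gamma)\re\sum_{k\geq1}\e(k\xi_C)$.

The translate of $T_\gamma$ through $\zeta\in T$ is invariant exactly when $q(\gamma)\gamma(\zeta)\zeta^{-1}$ lies in $T_\gamma$, and this element is then its multiplier. The image of $\zeta\mapsto\gamma(\zeta)\zeta^{-1}$ is the kernel of $m_\gamma$. So the multipliers $\e(\xi_C)$ run over the $\kappa$-th roots of $q_\gamma$, each equally often. Summing over $C$ keeps only the multiples $k$ of $\kappa$. The class $[\gamma]$ therefore contributes
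\[
-\frac{2\,w(\gamma)}{[C(\gamma):\langle\gamma\rangle]}\,\re\frac{q_\gamma}{1-q_\gamma}.
\]

\subsubsection{The remaining terms.} The terms with $k=0$ depend only on $y$. On their sum, replacing $y$ by $ry$ has the same effect as replacing $t$ by $t/r^2$. Their part of $\zeta(s)$ is regular at $0$, with the constant value $\zeta(0)=-\theta(\infty)$. Thus they contribute a function $h(y)$ with $h(ry)=h(y)+c\log r$.

The metric is flat and $\chi(X)=0$, so the left hand side of \eqref{eq:FB} is $\log\mathcal T+\log\|\eta_{BCOV}\|^2_{L^2}$. The distinguished sections are built from the forms $d\log\zeta^m$, from fixed forms on $Z$, and from the $(0,1)$-parts of the constant forms on $N_\R$ with integral periods on the translations in $\Pi$. Their norms depend only on $y$, and $\|\eta_{BCOV}\|$ is homogeneous. Let $F$ be the last expression in Theorem \ref{thm:flat}. By Lemma \ref{lem:hom}, the left hand side of \eqref{eq:FB} is $-4\re F$ up to a constant. Hence $(-1)^{n-1}F_1^B=F$.

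\section{$F_1^A$ of the mirror orbifold}

We finish the proof of Theorem \ref{thm:flat} by computing \eqref{eq:FA}. The orbifold $X^\vee$ has more elliptic curves than appear in the formula, and the gerbe cancels the extra ones.

\subsection{Non-constant maps}

\subsubsection{} Present $X^\vee$ as the quotient of an abelian variety by a finite group. A twisted stable map gives a cover of its domain, unramified away from the nodes, which maps to the abelian variety. If the domain has genus one and is singular, the covers of its rational components are rational, hence contracted. By stability, a non-constant unmarked map therefore has a smooth domain $C$. It lifts to an affine map from $\C$.

Let $h$ be the complex dimension of the invariants of its holonomy. The normal bundle is flat and unitary, so its $H^0$ and $H^1$ both have dimension $h-1$. All first order deformations are translations. So the moduli space is smooth of dimension $h-1$ with a flat obstruction bundle, and it contributes zero if $h\geq2$. If $h=1$ the map counts as $1/|\mathrm{Aut}|$, and it is constant in $Z$.

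\subsubsection{} Let $h=1$. The lift projects onto a line in $N_\R$, on which $\pi_1(C)$ acts through an infinite cyclic group. Choose a positive basis $(a,b)$ of $\pi_1(C)$ such that $a$ acts trivially on this line. It is unique up to a global sign and $b\mapsto ba^k$. The images of $a,b$ in $M\rtimes\Pi$ are commuting elements
\[
a=(m,s),\qquad b=(m',\gamma),
\]
where $s$ has some finite order $d$, $\gamma$ has infinite order, and $N^{s,\gamma}$ has rank one. Up to conjugation by $M$, the pair $(m,m')$ is a class $x\in H^1(\Z^2,M)$ of positive area. We write $q^x$ for \eqref{eq:weight}.

The number $1/|\mathrm{Aut}|$, for automorphisms fixing the basis, is the area of the lifted line modulo the centralizer of the data, divided by $\area(x)$. Define $m_{s,\gamma}$ and $l_{s,\gamma}$ for the pair as for a single element. By the orbit--stabilizer formula, the non-constant maps contribute
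\begin{equation}\label{eq:count}
\frac12\sum_{[s,\gamma]}\frac{\chi(Z^{s,\gamma})\,l_{s,\gamma}\,|m_{s,\gamma}|}{d}\sum_x\frac{q^x}{\area(x)} .
\end{equation}
The inner sum is taken modulo $b\mapsto ba^d$, which fixes $(s,\gamma)$ and acts freely on the classes $x$.

\subsubsection{} Suppose $s\neq1$ and $Z^{s,\gamma}\neq\emptyset$. Since $\Pi$ acts freely on $T\times Z$, the element $s$ has no fixed point on $T$. Equivalently, there is $m''\in M^s$ such that the root of unity $q(s)^{m''}$ is not $1$. The substitution $b\mapsto m''b$ permutes the classes $x$ and preserves their area. By \eqref{eq:weight} it multiplies $q^x$ by $q(s)^{-m''}$. So the inner sum in \eqref{eq:count} vanishes.

Suppose $s=1$. Then $m=km_\gamma$ with $k\geq1$, and $m'$ lies in the coinvariants $M_\gamma$. We have $q^x=q_\gamma^k$ and $\area(x)=k|m_\gamma|y_\gamma$. The number of classes is
\begin{equation}\label{eq:coinv}
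|M_\gamma/\Z km_\gamma|=k\det(1-\gamma\,|\,N/N^\gamma).
\end{equation}
Thus \eqref{eq:count} equals $\frac12\sum_{[\gamma]}w(\gamma)(l_\gamma/y_\gamma)\sum_{k\geq1}q_\gamma^k$, which is the series in Theorem \ref{thm:flat}.

\subsection{Constant maps}

\subsubsection{} The stack of constant one-pointed maps of genus one is smooth. Its fiber over a smooth elliptic curve is the union of the fixed loci of commuting pairs, modulo conjugation. On a component whose fixed locus has dimension $h$, the obstruction bundle is $\mathbb E^\vee$ tensored with a flat bundle of rank $h$. Indeed a non-trivial character of the holonomy has no cohomology in genus one. Since $\lambda_1^2=0$ and $\int_{\Mb_{1,1}}\lambda_1=\frac1{24}$, only $h=1$ contributes to $\langle2\pi i\omega\rangle$. It contributes $-\frac1{24}\int2\pi i\omega$, whose real part is $\frac\pi{12}$ times the area.

Let $s,t\in\Pi$ be commuting elements of finite order with $N^{s,t}$ of rank one. Their fixed locus in $M_\R/M$ is a union of circles of length $|m_{s,t}|$, indexed by the torsion of $H^1(\Z^2,M)$. The linear term of \eqref{eq:FA} therefore has real part
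\begin{equation}\label{eq:const}
\frac\pi{12}\sum_{[s,t]}\chi(Z^{s,t})\,l_{s,t}\,|m_{s,t}|\sum_{x\in H^1(\Z^2,M)_{\mathrm{tors}}}q^x .
\end{equation}

\subsubsection{} By Poincar\'e duality, $H^1(\Z^2,T)$ is the group of characters of $H^1(\Z^2,M)$, and $x\mapsto q^x$ is the character given by $q$. The inner sum of \eqref{eq:const} vanishes unless $q$ lies in the identity component of $H^1(\Z^2,T)$. This component is the image of $\operatorname{Hom}(\Z^2,N^{s,t}\otimes\C^*)$. In that case $\langle s,t\rangle$ preserves a translate of $N^{s,t}\otimes\C^*$ and acts on it by multiplication. If it also has a fixed point on $Z$, freeness embeds it in $\C^*$. So only cyclic groups $\langle s,t\rangle$ contribute.

A cyclic group of order $d$ has $\Psi(d)$ times as many generating pairs as generators. Each generating pair is equivalent under $SL_2(\Z)$ to $(1,\gamma)$, with $\gamma$ a generator. For this pair the torsion classes are the $(0,m')$ with $m'\in(M_\gamma)_{\mathrm{tors}}$, and $q^x=1$ by \eqref{eq:weight}. The vector $n_\gamma$ identifies $M_\gamma$ modulo torsion with $\Z$ and sends $m_\gamma$ to $\kappa$. So \eqref{eq:coinv} gives
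\[
|m_\gamma|\cdot|(M_\gamma)_{\mathrm{tors}}|=\frac{\det(1-\gamma\,|\,N/N^\gamma)}{|n_\gamma|}.
\]
Hence \eqref{eq:const} equals \eqref{eq:L}. This completes the proof of Theorem \ref{thm:flat}, and with it that of the Main Theorem.

\begin{thebibliography}{BCOV}
\bibitem[AE]{AE} G. Ab\'anades-Joglar, D. Eriksson, \emph{Genus one mirror symmetry and surfaces with trivial first Chern class}, arXiv:2611.34594.
\bibitem[AF]{AF} D. Abramovich, B. Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa 16 (2016).
\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).
\bibitem[AJT]{AJT} E. Andreini, Y. Jiang, H.-H. Tseng, \emph{Gromov--Witten theory of product stacks}, Comm. Anal. Geom. 24 (2016).
\bibitem[Beh]{Beh} K. Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999).
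\bibitem[BCOV]{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994).
\bibitem[Bor]{Bor} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[DP]{DP} R. Donagi, T. Pantev, \emph{Torus fibrations, gerbes, and duality}, Mem. Amer. Math. Soc. 193 (2008).
\bibitem[EFM]{EFM} D. Eriksson, G. Freixas i Montplet, C. Mourougane, \emph{On genus one mirror symmetry in higher dimensions and the BCOV conjectures}, Forum Math. Pi 10 (2022).
\bibitem[FP]{FP} C. Faber, R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000).
\bibitem[FLY]{FLY} H. Fang, Z. Lu, K.-I. Yoshikawa, \emph{Analytic torsion for Calabi--Yau threefolds}, J. Differential Geom. 80 (2008).
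\bibitem[HM]{HM} J. Harvey, G. Moore, \emph{Exact gravitational threshold correction in the FHSV model}, Phys. Rev. D 57 (1998).
\bibitem[Jan]{Jan} F. Janda, \emph{Gromov--Witten theory of target curves and the tautological ring}, Michigan Math. J. 66 (2017).
\bibitem[KM]{KM} A. Klemm, M. Mari\~no, \emph{Counting BPS states on the Enriques Calabi--Yau}, Comm. Math. Phys. 280 (2008).
\bibitem[LQ]{LQ} Y.-P. Lee, F. Qu, \emph{A product formula for log Gromov--Witten invariants}, J. Math. Soc. Japan 70 (2018).
\bibitem[Li]{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[MP06]{MP06} D. Maulik, R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).
\bibitem[MP08]{MP08} D. Maulik, R. Pandharipande, \emph{New calculations in Gromov--Witten theory}, Pure Appl. Math. Q. 4 (2008).
\bibitem[Ob]{Ob} G. Oberdieck, \emph{Curve counting on the Enriques surface and the Klemm--Mari\~no formula}, arXiv:2305.11115.
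\bibitem[OP18]{OP18} G. Oberdieck, A. Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. 213 (2018).
\bibitem[OP19]{OP19} G. Oberdieck, A. Pixton, \emph{Gromov--Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations}, Geom. Topol. 23 (2019).
\bibitem[OS]{OS} K. Oguiso, J. Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J. Math. 5 (2001).
\bibitem[PRY]{PRY} J. Pan, Y. Ruan, X. Yin, \emph{Gerbes and twisted orbifold quantum cohomology}, arXiv:math/0504369.
\bibitem[Sch]{Sch} T. Schimannek, \emph{Modular curves, the Tate--Shafarevich group and Gopakumar--Vafa invariants with discrete charges}, JHEP 02 (2022).
\bibitem[Sha]{Sha} E. Sharpe, \emph{Discrete torsion and shift orbifolds}, arXiv:hep-th/0302152.
\bibitem[VW]{VW} C. Vafa, E. Witten, \emph{On orbifolds with discrete torsion}, J. Geom. Phys. 15 (1995).
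\bibitem[Yos]{Yos} K.-I. Yoshikawa, \emph{K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space}, Invent. Math. 156 (2004).
\end{thebibliography}

\end{document}
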